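\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Dark subspaces and purifying measurements of quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-dimensional quantum system interacts with a sequence of probes of dimension $k$, each of which is then measured. Whether its conditional state becomes pure depends on the channel and on the measurement. We characterize the measurements that purify every primitive channel, by a matrix-valued form of phase retrieval. The least number of outcomes of such a measurement is $4k-O(\log k)$, and exactly $4k-4$ when $k-1$ is a power of two, whereas informational completeness needs $k^2$. A random choice among four explicit bases is enough.

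We also show that one basis is not enough, even if it may depend on the channel. For every $k\geq2$ there is a primitive channel of Kraus rank $k$ none of whose Kraus decompositions with at most $(3k-1)/2$ operators purifies. The optimal number of outcomes in this second problem is left open.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Maassen and K\"ummerer \cite{MK} describes the long time behaviour of a quantum system under repeated indirect measurement. To a Kraus decomposition
\begin{equation}\label{eq:kraus}
\Phi(\rho)=\sum_{j=1}^m L_j\rho L_j^*
\end{equation}
of a quantum channel is attached a Markov chain on states, the \emph{quantum trajectory}, with transitions
\begin{equation}\label{eq:traj}
\rho\longmapsto \frac{L_j\rho L_j^*}{\tr(L_j\rho L_j^*)}\qquad\text{with probability }\tr(L_j\rho L_j^*).
\end{equation}
The theorem says that this chain approaches the set of pure states, unless there is a subspace of dimension at least two on which all products of the $L_j$ are multiples of isometries. Such subspaces are called \emph{dark}. Their absence is the main hypothesis in the uniqueness theorem for the invariant measure \cite{BFPP}, in estimates on the rate of purification \cite{BAGG}, and in the study of measured matrix product states \cite{AAPK}. Trajectories with dark subspaces are analysed in \cite{BPS}.

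This hypothesis is not a property of $\Phi$. A channel has many decompositions \eqref{eq:kraus}, one for each way of measuring the probe, and it may purify for some and not for others. Suppose that $\Phi$ is primitive and that the probe has dimension $k$. Two questions arise.
\begin{enumerate}
\item Which measurements of the probe guarantee purification, whatever the channel?
\item If the channel is known, can one always find an orthonormal basis of the probe that purifies it?
\end{enumerate}
The second one asks for a quantum analogue of the road colouring theorem \cite{T}, by which the edges of a primitive graph of constant outdegree can be coloured so that the colours read by a random walker eventually reveal its position. These formulations are ours, and to our knowledge neither question has been answered.

We answer both. The measurements of the first question are exactly those satisfying an algebraic condition that we call rigidity (Theorem~\ref{thm:main}). There are rigid measurements with $4k-4$ outcomes, which is optimal up to $O(\log k)$, and rigid measurements made of four bases (Theorem~\ref{thm:count}). The answer to the second question is negative for every $k\geq2$ (Theorem~\ref{thm:nobasis}).

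The closest earlier result that we know is that of Benoist, Lill and Vogel \cite{BLV}, who obtain purification by drawing the basis at random from a non-singular distribution. Such a measurement is informationally complete, a property which takes at least $k^2$ outcomes (see Section~\ref{sec:ic}). Our gain comes from using the later outcomes. By a martingale argument from \cite{BFPP}, they compress the system to a space no larger than a maximal dark subspace, so that a problem about isometries becomes a problem about unitary matrices. The latter is solved by adapting constructions from phase retrieval \cite{BH,CHST,J}. The negative result is of a different nature, and rests on a dimension count for multilinear forms.

One question remains open. When the measurement may depend on the channel, we show that the number of outcomes needed in the worst case lies between $\lfloor(3k+1)/2\rfloor$ and $4k-4$, but we do not determine it.

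\smallskip

Section~\ref{sec:defs} contains the definitions. In Section~\ref{sec:results} we recall the informationally complete case, define rigidity and state the results, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:periodic} extends the negative result to measurements that vary periodically in time, and Section~\ref{sec:examples} gives examples and applications.

\section{Channels, measurements and dark subspaces}\label{sec:defs}

Throughout, $k\geq2$, the standard basis of $\C^k$ is $e_1,\dots,e_k$, and the coordinates of $x\in\C^k$ are $x^{(1)},\dots,x^{(k)}$. We write $M_d$ for the complex $d\times d$ matrices. Zero counts as a multiple of an isometry or of a unitary matrix.

\subsection{Interactions}
An \emph{interaction} is a linear map $K:\C^k\to M_d$ such that the matrices $K_i=K(e_i)$ satisfy $\sum_iK_i^*K_i=I$. Equivalently, $\xi\mapsto\sum_iK_i\xi\otimes e_i$ is an isometry from $\C^d$ to $\C^d\otimes\C^k$. Its channel is $\Phi(\rho)=\sum_iK_i\rho K_i^*$. This channel has \emph{Kraus rank} $k$ when $K$ is injective.

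For a word $\alpha=\alpha_1\dots\alpha_n$ in the letters $1,\dots,k$ we put $K_\alpha=K_{\alpha_n}\cdots K_{\alpha_1}$. Let $\cA_n$ be the span of the $K_\alpha$ with $\alpha$ of length $n$, so that $\cA_n\cA_{n'}\subset\cA_{n+n'}$. The interaction is \emph{primitive} if $\cA_n=M_d$ for some $n$. This holds if and only if $\Phi^n(\rho)$ converges, for every state $\rho$, to one and the same invertible state \cite{SPWC}.

\subsection{Measurements}
A \emph{measurement} with $m$ outcomes is a family $X=(x_1,\dots,x_m)$ of vectors of $\C^k$ with $\sum_jx_jx_j^*=I$. Up to complex conjugation, it is a rank one positive operator valued measure on the probe. For $m=k$ it is an orthonormal basis. Any finite spanning family can be turned into a measurement by applying $(\sum_jx_jx_j^*)^{-1/2}$ to it, and we call this \emph{normalizing} the family.

Given $K$ and $X$ we put $L_j=K(x_j)$, and $L_w=L_{w_n}\cdots L_{w_1}$ for a word $w$ in the outcomes. For any linear map $K$, expanding in coordinates gives
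\begin{equation}\label{eq:sum}
\sum_jL_j^*L_j=\sum_iK_i^*K_i,
\end{equation}
and \eqref{eq:kraus} follows in the same way. If $K$ is injective, every Kraus decomposition of $\Phi$ arises from a measurement \cite{Choi}.

\subsection{Dark subspaces}
A nonzero subspace $D\subset\C^d$ is \emph{dark} for $(K,X)$ if the restriction to $D$ of every $L_w$ is a multiple of an isometry. If $P$ is the orthogonal projection on $D$, this means that $PL_w^*L_wP\in\C P$ for all $w$. Lines are dark. Let $r(K,X)$ be the largest dimension of a dark subspace.

We say that $X$ \emph{purifies} $K$ if, from every initial state, the chain \eqref{eq:traj} satisfies $\tr\rho_n^2\to1$ almost surely.

\begin{theorem}[\cite{MK}]\label{thm:MK}
The measurement $X$ purifies $K$ if and only if $r(K,X)=1$.
\end{theorem}

\subsection{Codes}\label{sec:codes}
A nonzero subspace $D$, with projection $P$, is a \emph{code} for $K$ if
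\begin{equation}\label{eq:KL}
PK_\alpha^*K_\beta P\in\C P\qquad\text{for all words $\alpha,\beta$ of equal length.}
\end{equation}
These are the error correction conditions of Knill and Laflamme \cite{KL} for all the powers of $\Phi$. Let $r_\infty(K)$ be the largest dimension of a code. A code is dark for every measurement, hence
\begin{equation}\label{eq:easy}
r(K,X)\geq r_\infty(K).
\end{equation}
If $K$ is primitive then \eqref{eq:KL} gives $PM_dP=\C P$, so $r_\infty(K)=1$.

\section{A criterion for purification}\label{sec:results}

\subsection{Informationally complete measurements}\label{sec:ic}
A measurement is \emph{informationally complete} if the matrices $x_jx_j^*$ span $M_k$, which forces $m\geq k^2$. In this case each map $Y\mapsto K_i^*YK_{i'}$ is a linear combination of the maps $Y\mapsto L_j^*YL_j$. Therefore each $K_\alpha^*K_\beta$ in \eqref{eq:KL} is a linear combination of the $L_w^*L_w$, and every dark subspace is a code. Such a measurement thus purifies every primitive interaction. This argument has no counterpart when $m<k^2$.

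\subsection{Rigid families}

\begin{definition}
A spanning family $(x_j)$ of $\C^k$ is \emph{rigid} if the following holds for every $r\geq1$: whenever a linear map $A:\C^k\to M_r$ sends each $x_j$ to a multiple of a unitary matrix, the space $A(\C^k)$ has dimension at most one.
\end{definition}

Rigidity depends only on the lines $\C x_j$ and is invariant under $GL_k(\C)$. In particular it is not affected by normalizing.

Recall that $(x_j)$ \emph{does phase retrieval} if any two linear forms $\ell_1,\ell_2$ with $|\ell_1(x_j)|=|\ell_2(x_j)|$ for all $j$ differ by a factor of modulus one. Taking $A=\diag(\ell_1,\ell_2)$, we see that a rigid family does phase retrieval. The converse is false (Section~\ref{sec:notPR}).

\subsection{Main results}

\begin{theorem}\label{thm:main}
For a measurement $X$ on $\C^k$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is rigid;
\item[(ii)] $r(K,X)=r_\infty(K)$ for every interaction $K$;
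\item[(iii)] $X$ purifies every primitive interaction.
\end{enumerate}
\end{theorem}

By \eqref{eq:easy}, condition (ii) says that $X$ minimizes the dimension of dark subspaces for all channels at once, primitive or not. Let $m(k)$ be the least number of outcomes of a measurement with these properties, and let $s(n)$ be the number of ones in the binary expansion of $n$.

\begin{theorem}[Number of outcomes]\label{thm:count}
One has
\[
4k-2s(k-1)-3\ \leq\ m(k)\ \leq\ 4k-4,
\]
and $m(k)=4k-4$ if $k-1$ is a power of two. Moreover, there are four orthonormal bases of $\C^k$ such that measuring each probe in one of them, chosen uniformly and independently, purifies every primitive interaction.
\end{theorem}

In the last statement the chosen basis is part of the outcome, so the measurement consists of the $4k$ basis vectors divided by $2$. Since $s(k-1)\leq\log_2k$, the lower bound shows that three bases cannot replace four when $k\geq10$.

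We now let the measurement depend on the channel.

\begin{theorem}[Channels with no purifying basis]\label{thm:nobasis}
For every $k\geq2$ there is a primitive channel of Kraus rank $k$, and a subspace of dimension two which is dark for every Kraus decomposition of this channel with at most $(3k-1)/2$ operators. In particular no orthonormal basis of the probe purifies it.
\end{theorem}

\section{Proof of the main results}\label{sec:proof}

\subsection{A decomposition of the identity}
The following lemma is implicit in \cite[Section 2]{BFPP}, whose argument we reproduce.

\begin{lemma}\label{lem:mart}
Given $K$ and $X$, there is a random positive semidefinite matrix $M$ such that $\E M=I/d$ and, almost surely,
\begin{enumerate}
\item[(a)] $M$ is a limit of multiples of matrices $L_w^*L_w$;
\item[(b)] $M$ has rank at most $r(K,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw an infinite sequence of outcomes which begins with the word $w$ with probability $\tr(L_w^*L_w)/d$. If $w$ is its prefix of length $n$, put $M^{(n)}=L_w^*L_w/\tr(L_w^*L_w)$. Since $\sum_jL_j^*L_j=I$, this is a bounded martingale starting from $I/d$. It converges almost surely to a matrix $M$ of trace one, which satisfies (a) and has mean $I/d$.

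Let $R_n$ be the square root of $M^{(n)}$ and write $L_w=c_nV_nR_n$, with $c_n>0$ and $V_n$ unitary. For a word $v$ of length $p$, put $G_{n,v}=R_nV_n^*L_v^*L_vV_nR_n$. Given the first $n$ outcomes, the next $p$ form the word $v$ with probability $\tr G_{n,v}$, and then $M^{(n+p)}=G_{n,v}/\tr G_{n,v}$. Thus, in Hilbert--Schmidt norm,
\begin{equation}\label{eq:incr}
\E\big[\,\|M^{(n+p)}-M^{(n)}\|\ \big|\ w\,\big]=\sum_{|v|=p}\big\|G_{n,v}-(\tr G_{n,v})M^{(n)}\big\|.
\end{equation}
Martingale increments are orthogonal, so $\sum_n\E\|M^{(n+p)}-M^{(n)}\|^2<\infty$. By Jensen's inequality, \eqref{eq:incr} is almost surely square summable in $n$, for every $p$, and so tends to $0$. Passing to a subsequence along which $V_n$ converges to some $V$, we get
\[
M^{1/2}V^*L_v^*L_vVM^{1/2}\in\C M\qquad\text{for all }v.
\]
The range of $VM^{1/2}$ is therefore dark, which proves (b).
\end{proof}

\subsection{Dark subspaces of a rigid measurement}
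Dark subspaces are carried to dark subspaces, or to zero, by the matrices $K(x_j)$. The main step is to show that, for the largest ones, this remains true of all the matrices $K(x)$.

\begin{lemma}\label{lem:key}
Let $X$ be rigid and let $D$ be dark of dimension $r=r(K,X)$. For every $x\in\C^k$, the restriction of $K(x)$ to $D$ is a multiple of an isometry. If it is nonzero, then $K(x)D$ is dark of dimension $r$.
\end{lemma}

\begin{proof}
Let $P$ be the projection on $D$. Fix a word $v$ and a value of $M$ satisfying (a) and (b) in Lemma~\ref{lem:mart}. Consider
\[
A(x)=M^{1/2}L_vK(x)\big|_D,\qquad x\in\C^k.
\]
This operator maps $D$ to the range of $M$. Identify $D$ isometrically with $\C^r$. By (b), the range of $M$ embeds isometrically in $\C^r$, so we may regard $A$ as a linear map $\C^k\to M_r$.

By (a), the operator $PL_j^*L_v^*ML_vL_jP$ is a limit of multiples of operators $PL_u^*L_uP$, hence lies in $\C P$. So $A(x_j)$ is a multiple of an isometry and, being a square matrix, of a unitary matrix. By rigidity $A(\C^k)$ has dimension at most one. As it is spanned by the $A(x_j)$, it consists of multiples of a unitary matrix. This gives
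\[
PK(x)^*L_v^*ML_vK(x)P\in\C P\qquad\text{for all }x\in\C^k.
\]
Now take the expectation over $M$. We obtain $PK(x)^*L_v^*L_vK(x)P\in\C P$. In other words, for fixed $x$ there are constants $c_v$ with
\[
\|L_vK(x)\xi\|=c_v\|\xi\|\qquad(\xi\in D).
\]
The empty word gives the first assertion. If $c_\emptyset\neq0$, then $\|L_v\eta\|=(c_v/c_\emptyset)\|\eta\|$ for $\eta\in K(x)D$, which gives the second.
\end{proof}

We write $H=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and let $D$ be dark of dimension $r(K,X)$, with projection $P$. For $y=(y_1,\dots,y_n)\in(\C^k)^n$ put $K[y]=K(y_n)\cdots K(y_1)$. By Lemma~\ref{lem:key} and induction on $n$, the restriction of $K[y]$ to $D$ is a multiple of an isometry. The class of $PK[y]^*K[y']P$ modulo $\C P$ is sesquilinear in each pair $(y_t,y_t')$ and vanishes when $y=y'$. Polarizing in one pair at a time, we find that it vanishes identically. Hence $D$ is a code, and (ii) follows from \eqref{eq:easy}.

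That (ii) implies (iii) follows from Theorem~\ref{thm:MK} and Section~\ref{sec:codes}.

Finally, suppose that $X$ is not rigid. Let $A:\C^k\to M_r$ send each $x_j$ to a multiple of a unitary matrix, with $\dim A(\C^k)\geq2$. After multiplying $A$ by the inverse of a nonzero $A(x_j)$, we may assume that $I\in A(\C^k)$. The algebra generated by $A(\C^k)$ is generated by unitary matrices, so $\C^r$ is an orthogonal sum of irreducible invariant subspaces. We define a map $K$, depending on a constant $c>0$, in two cases.

If one of these subspaces has dimension $d\geq2$, let $K(x)$ be the restriction of $cA(x)$ to it. The spaces $\cA_n$ increase because $I\in\cA_1$, and their union is $M_d$ by Burnside's theorem.

Otherwise $A=\diag(\ell_1,\dots,\ell_r)$ in some orthonormal basis, and two of these linear forms, say $\ell_1$ and $\ell_2$, are independent. Put $d=2$ and $K(x)=c\diag(\ell_1(x),\ell_2(x))H$. No entry of $H$ vanishes, so the products $\Delta H\Delta'$ with $\Delta,\Delta'$ diagonal span $M_2$. Hence $\cA_2=M_2$.

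In both cases the $K(x_j)$ are multiples of unitary matrices, not all zero. By \eqref{eq:sum} we can choose $c$ so that $K$ is an interaction. It is primitive and the whole of $\C^d$ is dark, so (iii) fails.
\end{proof}

\subsection{Constructing rigid families}
Let $p_0,\dots,p_{k-1}$ be real polynomials with $\deg p_i=i$. Put
\[
x(t)=(p_0(t),\dots,p_{k-1}(t)),\qquad\omega=e^{\mathrm i\pi/k},\qquad\Omega=\diag(1,\omega,\dots,\omega^{k-1}).
\]
The next proof is a matrix version of the argument used for phase retrieval in \cite{J,CHST}.

\begin{lemma}\label{lem:rigid}
If $T\subset\R$ is a finite set with at least $2k-2$ elements, then the vectors $x(t)$ and $\Omega x(t)$ for $t\in T$, together with $e_k$, form a rigid family.
\end{lemma}

\begin{proof}
The family spans $\C^k$ because $|T|\geq k$. Let $A\neq0$ be a linear map sending its members to multiples of unitary matrices, and put $A_i=A(e_{i+1})$. We write $\equiv$ for equality modulo scalar matrices. For real $t$,
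\begin{align}
A(x(t))^*A(x(t))&=\sum_{i,j}p_i(t)p_j(t)\,A_i^*A_j,\label{eq:p1}\\
A(\Omega x(t))^*A(\Omega x(t))&=\sum_{i,j}\omega^{j-i}p_i(t)p_j(t)\,A_i^*A_j.\label{eq:p2}
\end{align}
Since $A_{k-1}^*A_{k-1}\equiv0$, both sums have degree at most $2k-3$ modulo scalars. They are $\equiv0$ on $T$, so all their coefficients are $\equiv0$.

Let $n$ be the largest index with $A_n\neq0$. The coefficient of $t^{2n}$ in \eqref{eq:p1} shows that $A_n$ is a multiple of a unitary matrix. Replacing $A$ by $A_n^{-1}A$, we may assume that $A_n=I$.

Let $0\leq h<n$ and suppose that $A_{h+1},\dots,A_n$ are scalar. The terms with $i,j>h$ are then scalar. The other terms have degree at most $n+h$, with equality only for $\{i,j\}=\{h,n\}$. The coefficients of $t^{n+h}$ in \eqref{eq:p1} and \eqref{eq:p2} therefore give
\[
A_h+A_h^*\equiv0,\qquad\omega^{h-n}A_h+\omega^{n-h}A_h^*\equiv0.
\]
As $0<n-h<k$, the number $\omega^{n-h}$ is not real, so $A_h\equiv0$. By descending induction all the $A_i$ are scalar.
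\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A family that does phase retrieval in $\C^k$ has at least $4k-2s(k-1)-3$ members \cite{HMW}, and at least $4k-4$ if $k-1$ is a power of two \cite{CEHV}. With Theorem~\ref{thm:main} this gives the lower bounds.

For the upper bound take $p_i(t)=t^i$ and $T=\{0,1,\dots,2k-3\}$, which is a version of the two-circle configuration of \cite{BH}. Since $\Omega x(0)=x(0)$, Lemma~\ref{lem:rigid} gives a rigid family with $2(2k-2)-1+1=4k-4$ members. It remains to normalize it.

For the four bases we follow \cite{CHST}. Take the Chebyshev polynomials of the second kind, defined by $p_{-1}=0$, $p_0=1$ and $p_{i-1}+p_{i+1}=2tp_i$. The zeros of $p_n$ are $\cos\frac{a\pi}{n+1}$ for $1\leq a\leq n$. At such a zero $t$, the vector $(p_0(t),\dots,p_{n-1}(t))$ is an eigenvector, with eigenvalue $2t$, of the adjacency matrix of the path with $n$ vertices. These $n$ vectors are thus orthogonal. So the $x(t)$ with $p_k(t)=0$ form an orthogonal basis of $\C^k$, and the $x(t)$ with $p_{k-1}(t)=0$ form another one together with $e_k$. Their images under $\Omega$ are two more. The polynomials $p_k$ and $p_{k-1}$ have $2k-1$ distinct zeros in all, so the union of the four bases is rigid by Lemma~\ref{lem:rigid}.
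\end{proof}

\subsection{Two multilinear forms with disjoint supports}
We turn to Theorem~\ref{thm:nobasis}. Until the end of this section, $m=\lfloor(3k-1)/2\rfloor$, so that $m\geq k$. We need two states of a block of probes which are told apart with certainty by every measurement with $m$ outcomes, provided the same one is applied to all the probes. (Singlet states were used to make outcomes independent of a common rotation in \cite{Cab}.)

\begin{lemma}\label{lem:flags}
There are $N\geq2$ and nonzero multilinear forms $\psi_0,\psi_1$ on $(\C^k)^N$ such that
\[
\psi_0(y_1,\dots,y_N)\,\psi_1(y_1,\dots,y_N)=0
\]
whenever $y_1,\dots,y_N$ take at most $m$ distinct values. One can take for $\psi_0$ a product of determinants.
\end{lemma}

\begin{proof}
Let $N=kn$, cut $\{1,\dots,N\}$ into $n$ consecutive blocks of size $k$, and put
\[
\psi_0(y_1,\dots,y_N)=\prod_{a=0}^{n-1}\det(y_{ak+1},\dots,y_{ak+k}).
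\]
A tuple with at most $m$ values has the form $(x_{f(1)},\dots,x_{f(N)})$, with $x_1,\dots,x_m\in\C^k$ and $f:\{1,\dots,N\}\to\{1,\dots,m\}$. The form $\psi_0$ vanishes on it unless $f$ is injective on each block. There are $\gamma^n$ such maps $f$, where
\[
\gamma=m(m-1)\cdots(m-k+1)<\Big(m-\frac{k-1}2\Big)^k\leq k^k
\]
by the inequality of arithmetic and geometric means.

For one of these maps and a multilinear form $\psi$, the expression $\psi(x_{f(1)},\dots,x_{f(N)})$ is a polynomial of degree $N$ in the $mk$ coordinates of $x_1,\dots,x_m$. It has at most $(N+1)^{mk}$ coefficients, each linear in $\psi$. Asking all these polynomials to vanish identically thus imposes at most $\gamma^n(kn+1)^{mk}$ linear conditions on a space of dimension $k^{kn}$. For large $n$ there is a nonzero solution $\psi_1$.
\end{proof}

\subsection{Constructing the channel and proof of Theorem~\ref{thm:nobasis}}\label{sec:channel}
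The system will consist of an emitter and a qubit. The emitter sends out a block of probes in a superposition of $\psi_0$ and $\psi_1$, applies to the qubit a unitary matrix that depends on the branch, and starts again. The two branches have lengths that differ by one.

For $0\leq t\leq N$ let $E_t$ be the space of multilinear maps $g:(\C^k)^{N-t}\to\C^2$, with the Hilbert norm $\|g\|^2=\sum_\alpha\|g(e_{\alpha_1},\dots,e_{\alpha_{N-t}})\|^2$. Thus $E_N=\C^2$, whose standard basis we call $\varepsilon_0,\varepsilon_1$. For $t<N$ let $\iota_x:E_t\to E_{t+1}$ substitute $x$ for the first argument. Then
\begin{equation}\label{eq:iota}
\sum_i\|\iota_{e_i}g\|^2=\|g\|^2.
\end{equation}
Let $\Psi=\psi_0\varepsilon_0+\psi_1\varepsilon_1\in E_0$, scaled to have norm one, and let $B_t\subset E_t$ be the span of the vectors $\iota_{y_t}\cdots\iota_{y_1}\Psi$. We have $B_0=\C\Psi$. We also have $B_N=\C^2$, because each $\psi_b$ is nonzero on some tuple of standard basis vectors, on which the other form vanishes.

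Let $q=N+3$ and let $\mu=\mu_1\dots\mu_q$ be the word $1\,2\cdots2\,1$, with $N+1$ letters $2$. Take new unit vectors $z',z_0,\dots,z_{q-1}$ and form the orthogonal sum
\begin{equation}\label{eq:B}
B=B_0\oplus\dots\oplus B_N\oplus\C z'\oplus\C z_0\oplus\dots\oplus\C z_{q-1}.
\end{equation}
Put $z_q=\Psi$, $U_0=\diag(1,\mathrm i)$ and $U_1=H$. The space of the system is $\C^d=B\otimes\C^2$, and $K$ is defined, for $\xi\in\C^2$, by
\begin{align*}
K(x)(g\otimes\xi)&=\iota_xg\otimes\xi&&(g\in B_t,\ t<N),\\
K(x)(\varepsilon_0\otimes\xi)&=x^{(1)}\,z_0\otimes U_0\xi,\\
K(x)(\varepsilon_1\otimes\xi)&=x^{(1)}\,z'\otimes\xi,\\
K(x)(z'\otimes\xi)&=x^{(2)}\,z_0\otimes U_1\xi,\\
K(x)(z_a\otimes\xi)&=x^{(\mu_{a+1})}\,z_{a+1}\otimes\xi&&(0\leq a<q).
\end{align*}
The map $\eta\mapsto\sum_iK_i\eta\otimes e_i$ is isometric on each of the subspaces listed here, by \eqref{eq:iota}. Their images are pairwise orthogonal, since the two that involve $z_0$ carry the probe vectors $e_1$ and $e_2$. So $K$ is an interaction. It is injective: $K(x)=0$ implies $\iota_x\Psi=0$, and then $x=0$ because $\psi_0$ is a product of determinants.

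\begin{lemma}\label{lem:prim}
The interaction $K$ is primitive.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the directed graph on the summands of \eqref{eq:B} given by the definition of $K$. The $N$ edges $B_t\to B_{t+1}$ may carry any letter, and each other edge carries one prescribed letter. The operator $K_\alpha$ is a sum over the paths of $\Gamma$ that can carry $\alpha$. The $N$ unrestricted edges are preceded and followed only by edges with the letter $1$, and so is the edge $z'\to z_0$. Hence the only path carrying $\mu$ is $z_0\to\dots\to z_q$, and
\[
K_\mu=\Psi z_0^*\otimes I.
\]
By the definition of $B_t$, it follows that $gz_0^*\otimes I\in\cA_{q+t}$ for all $g\in B_t$. Put $\Pi=z_0z_0^*$ and $l=q+N+1$. Taking $g=\varepsilon_0$ and $g=\varepsilon_1$, and multiplying on the left by $K_1$ and $K_2K_1$ respectively, we get
\begin{equation}\label{eq:loops}
\Pi\otimes U_0\in\cA_l,\qquad\Pi\otimes U_1\in\cA_{l+1}.
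\end{equation}

Let $\sigma_1,\sigma_3$ be the Pauli matrices, $a=(1+\mathrm i)/2$ and $b=(1-\mathrm i)/2$. The four products
\[
U_1^2U_0^2=\sigma_3,\qquad U_1U_0^2U_1=\sigma_1,
\]
\[
(U_0U_1)^2=(a+b\sigma_3)(a+b\sigma_1),\qquad(U_1U_0)^2=(a+b\sigma_1)(a+b\sigma_3)
\]
span $M_2$, so $\Pi\otimes M_2\subset\cA_{4l+2}$. Let $\cA_\infty$ be the algebra of operators that lie in $\cA_n$ for all large $n$. It is stable under multiplication by any $\cA_j$ on either side. By \eqref{eq:loops}, and since $l$ and $l+1$ are coprime, $\Pi\otimes M_2\subset\cA_\infty$.

For every vector $g$ in a summand of \eqref{eq:B}, some $\cA_j$ contains an operator $gz_0^*\otimes W$ with $W$ unitary. We have seen this for the $B_t$, and for the other summands it follows by applying further letters. Multiplying by $\Pi\otimes M_2$ on the right, we obtain
\begin{equation}\label{eq:left}
M_d\,(\Pi\otimes I)\subset\cA_\infty.
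\end{equation}

Next, $\cA_\infty$ contains $\mathcal R=\sum_{j=0}^d(\Pi\otimes M_2)\cA_j$. This is a space of maps $\C^d\to z_0\otimes\C^2$ which is stable under left multiplication by $\Pi\otimes M_2$. It therefore consists of all such maps that vanish on its common kernel. Let $\eta$ be in this kernel. Then $K_\alpha\eta$ has no component on $z_0\otimes\C^2$ for any word $\alpha$ of length at most $d$. So, for $\alpha$ of length $d$, only the paths that avoid $z_0$ contribute to $K_\alpha\eta$. There are no such paths, since every cycle of $\Gamma$ passes through $z_0$ and $\Gamma$ has fewer than $d$ vertices. Hence $\|\eta\|^2=\sum_{|\alpha|=d}\|K_\alpha\eta\|^2=0$. This proves
\begin{equation}\label{eq:right}
(\Pi\otimes I)\,M_d\subset\cA_\infty.
\end{equation}
The products of elements of \eqref{eq:left} by elements of \eqref{eq:right} span $M_d$, so $\cA_\infty=M_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nobasis}]
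The channel of $K$ is primitive and has Kraus rank $k$. Any of its Kraus decompositions with at most $m$ operators comes from a measurement $X$ with at most $m$ outcomes. We show that $D=\Psi\otimes\C^2$ is dark for $(K,X)$.

Apply $K(y_1),K(y_2),\dots$ successively to $\Psi\otimes\xi$, where the $y_t$ are members of $X$. The first $N$ steps act on the first factor only, and lead to
\[
\big(\psi_0(y_1,\dots,y_N)\,\varepsilon_0+\psi_1(y_1,\dots,y_N)\,\varepsilon_1\big)\otimes\xi.
\]
By Lemma~\ref{lem:flags} this is a multiple of $\varepsilon_b\otimes\xi$, for some $b\in\{0,1\}$ which does not depend on $\xi$. The following steps go along a single path of $\Gamma$ and end at a multiple of $\Psi\otimes U_b\xi$, after which the argument repeats. Thus for every word $w$ there are $g_w\in B$ and a unitary matrix $W_w$ such that
\[
L_w(\Psi\otimes\xi)=g_w\otimes W_w\xi\qquad\text{for all }\xi\in\C^2.
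\]
So $L_w$ is a multiple of an isometry on $D$.
\end{proof}

\section{The case of periodic schedules}\label{sec:periodic}

One may try to get around Theorem~\ref{thm:nobasis} by using several measurements in turn. No fixed period works for all channels.

\begin{proposition}
For all $k\geq2$ and $p\geq1$ there is a primitive interaction of Kraus rank $k$ which is not purified by any $p$-periodic sequence of measurements, each with at most $(3k-1)/2$ outcomes.
\end{proposition}

\begin{proof}
In Section~\ref{sec:channel} replace $N$ by $pN$, and $\Psi$ by
\[
\Psi'(y_1,\dots,y_{pN})=\Psi(y_1,y_{p+1},\dots,y_{p(N-1)+1})\prod_{t\not\equiv1\ (\mathrm{mod}\ p)}y_t^{(1)}.
\]
The values of $\Psi'$ still span $\C^2$, and $\iota_x\Psi'\neq0$ for $x\neq0$. Nothing else was used to prove that $K$ is primitive and injective. At whatever time a block begins, the $N$ probes entering $\Psi$ are congruent modulo $p$, so they undergo the same measurement and Lemma~\ref{lem:flags} applies. As before, each sequence of outcomes acts on $\Psi'\otimes\C^2$ as a multiple of an isometry. Starting from the maximally mixed state on this plane, we get $\tr\rho_n^2=1/2$ for all $n$.
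\end{proof}

In particular, the random choice of the four bases in Theorem~\ref{thm:count} cannot be replaced by cycling through them.

\section{Examples and applications}\label{sec:examples}

\subsection{Probes of dimension two and three}
Let $k=2$. If $X$ is not informationally complete, some nonzero Hermitian form vanishes at all the $x_j$. Since they span $\C^2$ this form is indefinite, so it equals $|\ell_1|^2-|\ell_2|^2$ with $\ell_1,\ell_2$ independent, and $X$ is not rigid. Hence a measurement of a qubit purifies every primitive interaction if and only if it is informationally complete.

For $k=3$ the two notions differ, as $m(3)=8<9$. Consider also the primitive interaction $K(x)=3^{-1/2}\sum_ix^{(i)}\sigma_i$ given by the three Pauli matrices. It sends every real vector to a multiple of a unitary matrix, so no measurement made of real vectors purifies it, however many outcomes it has. This explains the presence of $\Omega$ in Lemma~\ref{lem:rigid}.

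\subsection{Phase retrieval without rigidity}\label{sec:notPR}
Identify $\C^9=\C^3\otimes\C^3$ with $M_3$, and let $\mathcal Q$ be the space of Hermitian operators $Q$ such that $u^*Qu=0$ for all unitary matrices $u$, seen as vectors. It is invariant under $U(3)\times U(3)$. If $\mathfrak s$ denotes the traceless Hermitian $3\times3$ matrices, the Hermitian operators on $\C^9$ split into the pairwise non-isomorphic irreducible representations
\[
\R I,\qquad\mathfrak s\otimes I,\qquad I\otimes\mathfrak s,\qquad\mathfrak s\otimes\mathfrak s.
\]
Testing on the identity matrix shows that $\mathcal Q$ contains neither the first nor the last. So each $Q\in\mathcal Q$ has the form $Y\otimes I+I\otimes Z$, and its eigenvalues form a $3\times3$ array $(a_i+b_j)$. If $Q$ has rank at most two, this array has a zero row and a zero column, which forces $Q=0$.

Now choose finitely many unitary matrices $u_j$ such that the operators $u_ju_j^*$ on $\C^9$ span the same space as all the $uu^*$. By the above, the family $(u_j)$ spans $\C^9$ and does phase retrieval. The identity map $\C^9\to M_3$ shows that it is not rigid. After normalizing, we obtain a measurement that determines every pure state of the probe and yet fails to purify some primitive interaction.

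\subsection{Invariant measures and matrix product states}
It is proved in \cite{BFPP} that if $\Phi$ is primitive and there is no dark subspace of dimension two, then the chain \eqref{eq:traj} on pure states has a unique invariant probability measure, and its law converges to this measure geometrically in the Wasserstein distance $W_1$. Theorem~\ref{thm:main} removes the second hypothesis.

\begin{cor}
Suppose that the probes are measured by a rigid measurement, for instance by the four bases of Theorem~\ref{thm:count}. Then for every primitive interaction the trajectory on pure states has a unique invariant probability measure, to which it converges geometrically in $W_1$.
\end{cor}

Finally, a primitive interaction is the tensor of a normal (that is, injective after blocking) matrix product state of physical dimension $k$, and purification is the purity condition used in \cite{AAPK} to study its statistics in a product basis. By Theorem~\ref{thm:nobasis} this condition can fail in every basis that is the same at all sites. In our example, a reference qubit maximally entangled with $D$ stays maximally entangled with the system after any number of sites have been measured, although the connected correlations of the state decay exponentially. We do not know how small the dimension $d$ of such an example can be.

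\begin{thebibliography}{99}

\bibitem{AAPK} Y. Aragon\'es-Soria, J. \AA berg, C.-Y. Park and M. J. Kastoryano, \emph{Classical restrictions of generic matrix product states are quasi-locally Gibbsian}, J. Math. Phys. 62 (2021).

\bibitem{BFPP} T. Benoist, M. Fraas, Y. Pautrat and C. Pellegrini, \emph{Invariant measure for quantum trajectories}, Probab. Theory Related Fields 174 (2019), 307--334.

\bibitem{BLV} T. Benoist, S. Lill and C. Vogel, \emph{Invariant measures of randomized quantum trajectories}, preprint, 2026.

\bibitem{BPS} T. Benoist, C. Pellegrini and A. Szczepanek, \emph{Dark subspaces and invariant measures of quantum trajectories}, arXiv:2409.18655.

\bibitem{BH} B. G. Bodmann and N. Hammen, \emph{Stable phase retrieval with low-redundancy frames}, Adv. Comput. Math. 41 (2015), 317--331.

\bibitem{BAGG} M. Bompais, N. H. Amini, J. P. Garrahan and M. Gu\c t\u a, \emph{The rate of purification of quantum trajectories}, arXiv:2601.14023.

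\bibitem{Cab} A. Cabello, \emph{Bell's theorem without inequalities and without alignments}, Phys. Rev. Lett. 91 (2003), 230403.

\bibitem{CHST} C. Carmeli, T. Heinosaari, J. Schultz and A. Toigo, \emph{How many orthonormal bases are needed to distinguish all pure quantum states?}, Eur. Phys. J. D 69 (2015), 179.

\bibitem{Choi} M.-D. Choi, \emph{Completely positive linear maps on complex matrices}, Linear Algebra Appl. 10 (1975), 285--290.

\bibitem{CEHV} A. Conca, D. Edidin, M. Hering and C. Vinzant, \emph{An algebraic characterization of injectivity in phase retrieval}, Appl. Comput. Harmon. Anal. 38 (2015), 346--356.

\bibitem{HMW} T. Heinosaari, L. Mazzarella and M. M. Wolf, \emph{Quantum tomography under prior information}, Comm. Math. Phys. 318 (2013), 355--374.

\bibitem{J} P. Jaming, \emph{Uniqueness results in an extension of Pauli's phase retrieval problem}, Appl. Comput. Harmon. Anal. 37 (2014), 413--441.

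\bibitem{KL} E. Knill and R. Laflamme, \emph{Theory of quantum error-correcting codes}, Phys. Rev. A 55 (1997), 900--911.

\bibitem{MK} H. Maassen and B. K\"ummerer, \emph{Purification of quantum trajectories}, in Dynamics \& Stochastics, IMS Lecture Notes Monogr. Ser. 48 (2006), 252--261; arXiv:quant-ph/0505084.

\bibitem{SPWC} M. Sanz, D. P\'erez-Garc\'ia, M. M. Wolf and J. I. Cirac, \emph{A quantum version of Wielandt's inequality}, IEEE Trans. Inform. Theory 56 (2010), 4668--4673.

\bibitem{T} A. N. Trahtman, \emph{The road coloring problem}, Israel J. Math. 172 (2009), 51--60.

\end{thebibliography}

\end{document}
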